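\documentclass[amssymb,prd,aps,amsmath,twocolumn,nofootinbib]{revtex4-1}

\begin{document}

\title{Does the xenon bound on a light axial-vector mediator saturate at small mass?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Published bounds on an axial-vector mediator from solar neutrino--electron scattering become independent of its mass $M$ below about 10 keV. We show that this plateau is a product of treating electrons as free and neutrinos as massless. The electron axial current is not conserved, so forward scattering on an atom obeys an Adler relation with the axioelectric cross section, and the ionization rate grows as $1/M^2$. Neutrino masses add a helicity-flip term that grows as $1/M^4$. From the total XENONnT rate below 30 keV, with no background subtracted, we obtain $g\le1.2\times10^{-8}(M/{\rm eV})^{1/2}$ and $g\le5.6\times10^{-8}(M/{\rm eV})$ at 90\% C.L., where $g$ is the geometric mean of the neutrino and electron couplings. These limits improve on the best neutrino-scattering plateau for $M<70$ eV, by a factor of 8 at 1 eV and 180 at 0.01 eV. For equal couplings, the electron magnetic moment and stellar cooling still give stronger bounds.
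\end{abstract}

\maketitle

\section{Introduction}
\noindent
The electron recoil excess of XENON1T \cite{X1T} drew attention to xenon detectors as probes of new neutrino interactions. Khan \cite{Khan20} fitted it with neutrino electromagnetic properties and with light mediators, and also derived limits. For vector and axial-vector mediators the limit was $g\lesssim3.5\times10^{-7}$ at a mass of 10 keV, and the same cross section was applied to a massless mediator.

XENONnT has since excluded the excess \cite{XnT}, and the axial-vector limit was updated with XENONnT and LZ data \cite{Khan22,Shiva}. The latest analyses treat the vector case, whose leading low-energy cross section is the same. They find a plateau at $g\simeq1.5\times10^{-7}$ for three experiments combined \cite{DeRomeri}, and at $1.0\times10^{-7}$ for 4.2 tonne-years of LZ data \cite{Demirci}.\footnote{Ref.~\cite{Demirci} quotes $1.46\times10^{-7}$, with a shift of the weak coupling that is half of ours for the same $g$. We have divided by $\sqrt2$.} We take the last number as the benchmark to beat. All of these analyses use the free-electron cross section, at most multiplied by the number of electrons that can be ionized.

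For a free electron, an energy transfer $T$ fixes the virtuality of the mediator at $Q^2=2m_eT$, so masses far below $\sqrt{2m_eT}$ cannot matter. A bound electron can absorb the same energy at $Q^2\simeq0$. For a conserved current this region contributes only a logarithm, as is known for millicharged neutrinos \cite{Chen14}. We show that for the axial current it contributes a power of $1/M$.

The ingredients are established. The link between forward neutrino scattering and the divergence of the axial current is Adler's theorem \cite{Adler}. The flux of longitudinal bosons that appears below is that of the effective $W$ approximation \cite{EWA,CHT}. Enhanced longitudinal couplings to non-conserved currents are familiar from other processes \cite{DLP,Kahn}, and the axioelectric cross section was computed in Refs.~\cite{PRV,Derev}. Bound-electron effects have been studied for weak scattering \cite{Chen16} and for other light mediators \cite{Ge}. To our knowledge, the application to neutrino-induced ionization and the resulting limits are new.

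\section{Expected ionization spectrum}

We first derive the atomic cross section for massless neutrinos. We then restore the neutrino masses and estimate the effect of the medium.

\textit{(1) Model and free-electron cross section.} The mediator $X$ has mass $M$ and flavor-universal couplings,
\begin{equation}
\mathcal L\supset X_\mu\Big(g_\nu\sum_\alpha\bar\nu_\alpha\gamma^\mu P_L\nu_\alpha+g_e\,\bar e\gamma^\mu\gamma_5e\Big).
\label{L}
\end{equation}
We define $g^2=|g_\nu g_e|$. On a free electron, $X$ shifts the weak coupling $g_A$ by $\pm g^2/[\sqrt2G_F(2m_eT+M^2)]$, which is the normalization of Ref.~\cite{Khan20}. For a neutrino of energy $E$, with $M^2\ll2m_eT\ll E^2$, $X$ exchange gives
\begin{equation}
\left(\frac{d\sigma}{dT}\right)_{\rm free}\simeq\frac{g^4}{8\pi m_eT^2}
\label{free}
\end{equation}
per electron. The absence of $M$ in this formula produces the plateau.

\textit{(2) Scattering on an atom.} Let $E'=E-T$ and write the four-momentum transfer as $q^\mu=(T,0,0,q)$. Then $Q^2=q^2-T^2$ runs from 0 to $4EE'$. Define
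\begin{equation}
J_5^\mu=\int d^3r\,e^{iqz}\,\bar e\gamma^\mu\gamma_5e ,
\end{equation}
and let $J^\mu$ be the corresponding vector current. The neutrino current $j^\mu=\bar u(k')\gamma^\mu P_Lu(k)$ couples to $c_VJ^\mu+c_AJ_5^\mu$. Including weak exchange, for which $|g_A|=1/2$ for every flavor,
\begin{equation}
c_A=\frac{g^2}{Q^2+M^2}\pm\frac{G_F}{\sqrt2}.
\label{cA}
\end{equation}
The value of $c_V$ will not be needed, so $X$ may also have a vector coupling to electrons.

For massless neutrinos $q_\mu j^\mu=0$. We can therefore expand $j^\mu$ in the two circular polarizations $\epsilon_\pm$ and in $\epsilon_L=(q,0,0,T)/Q$. Rotational symmetry about the $z$ axis removes the cross terms. The phase space is $d^3k'/[(2\pi)^32E']=dT\,dQ^2/(16\pi^2E)$, so
\begin{equation}
\frac{d^2\sigma}{dT\,dQ^2}=\frac{1}{16\pi E^2}\sum_{\lambda=\pm,L}L_\lambda W_\lambda .
\label{master}
\end{equation}
Here $L_\lambda=|\epsilon_\lambda\cdot j|^2$ and
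\begin{equation}
W_\lambda=\sum_f\big|\langle f|\epsilon_\lambda\cdot(c_VJ+c_AJ_5)|0\rangle\big|^2\delta(E_f-E_0-T).
\end{equation}
The symmetric part of $j^\mu j^{\nu*}$ is $2(k^\mu k'^\nu+k'^\mu k^\nu)-g^{\mu\nu}Q^2$, and $k\cdot\epsilon_L=k'\cdot\epsilon_L=Q(E+E')/2q$. It follows that
\begin{align}
L_L&=\frac{Q^2(4EE'-Q^2)}{q^2},\\
L_++L_-&=L_L+2Q^2 .
\end{align}
Parity forbids vector--axial interference in $W_L$. The axial part of $W_L$ is $c_A^2S/Q^2$, where
\begin{equation}
S(T,Q^2)=\sum_f\big|\langle f|qJ_5^0-TJ_5^3|0\rangle\big|^2\delta(E_f-E_0-T).
\label{S}
\end{equation}
All other terms in Eq.~(\ref{master}) are non-negative. For any $Q_1^2\le4EE'$ we thus have
\begin{equation}
\frac{d\sigma}{dT}\ge\frac{1}{16\pi E^2}\int_0^{Q_1^2}\!dQ^2\,c_A^2\,(4EE'-Q^2)\frac{S(T,Q^2)}{q^2}.
\label{ineq}
\end{equation}
No atomic model has been used so far.

\textit{(3) The Adler relation.} At $Q^2=0$ the operator in Eq.~(\ref{S}) equals $q_\mu J_5^\mu$, the divergence of the axial current. For a conserved current it would vanish. Here it is the operator that absorbs a massless pseudoscalar $a$ with coupling $\partial_\mu a\,\bar e\gamma^\mu\gamma_5e/f$. The golden rule gives the absorption cross section
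\begin{equation}
\sigma_a(T;f)=\frac{\pi S(T,0)}{Tf^2}.
\label{sa}
\end{equation}

Now let $M\to0$ at fixed $T>0$. The function $M^2/(Q^2+M^2)^2$ has unit integral and concentrates at $Q^2=0$. Every term omitted from Eq.~(\ref{ineq}) carries a factor $Q^2$ there and grows at most as $\ln M$. The leading behavior of the full cross section is therefore
\begin{align}
\frac{d\sigma}{dT}&\to\frac{g^4}{4\pi M^2}\frac{E'}{E}\frac{S(T,0)}{T^2}\nonumber\\
&=\frac{g_\nu^2}{4\pi^2}\frac{E'}{E}\frac{\sigma_a(T;f=M/g_e)}{T}.
\label{adler}
\end{align}
The neutrino acts as a beam of pseudoscalars whose Yukawa coupling to electrons is
\begin{equation}
g_P=2m_e|g_e|/M .
\end{equation}

An impact-parameter calculation confirms the normalization. A fast neutrino passing at distance $b$ carries the field
\begin{equation}
X^\mu=\frac{g_\nu}{2\pi}\,(1,0,0,1)\,K_0(Mb)\,\delta(t-z).
\end{equation}
To first order, the amplitude to excite the atom has modulus $g^2K_0(Mb)\,|\langle f|J_5^0-J_5^3|0\rangle|/2\pi$, evaluated at $q=T$. Squaring and using $\int d^2b\,K_0^2(Mb)=\pi/M^2$ reproduces Eq.~(\ref{adler}) for $E'\simeq E$. The enhancement comes from distant collisions, $b\sim1/M$.

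\textit{(4) Reduction to photoabsorption.} Consider nonrelativistic electrons with a spin-independent Hamiltonian $H$, and define
\begin{equation}
\mathcal J_{ab}=\sum_n\sigma_{na}\frac{\{p_{nb},e^{iqz_n}\}}{2m_e},
\end{equation}
where $n$ labels the electrons. Then $J_5^0=\mathcal J_{xx}+\mathcal J_{yy}+\mathcal J_{zz}$ and $J_5^3=\sum_n\sigma_{nz}e^{iqz_n}$. Since $[H,J_5^3]=q\mathcal J_{zz}$, the $zz$ term cancels in Eq.~(\ref{S}):
\begin{equation}
\langle f|qJ_5^0-TJ_5^3|0\rangle=q\,\langle f|\mathcal J_{xx}+\mathcal J_{yy}|0\rangle .
\end{equation}
For closed shells of independent electrons, the spin sum is a trace, and ${\rm Tr}\,\sigma_a\sigma_b=2\delta_{ab}$. Hence $S=2q^2W_\perp$, where $W_\perp$ is the response of the ordinary current along one transverse direction. The photoelectric cross section is $\sigma_\gamma=4\pi^2\alpha W_\perp/T$ at $q=T$, so
\begin{equation}
\frac{S}{q^2}=\frac{T\sigma_\gamma(T)}{2\pi^2\alpha},\qquad
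\sigma_a=\frac{T^2\sigma_\gamma(T)}{2\pi\alpha f^2}.
\label{opt}
\end{equation}
The second formula is the standard axioelectric relation \cite{PRV}.

We can test it against a relativistic Hartree--Fock calculation. Ref.~\cite{Derev} gives $f^2\sigma_a=2930\,(27.21\,{\rm eV})^2a_0^2$ for xenon at 14.4 keV, where $a_0$ is the Bohr radius. This equals $6.1\times10^{-11}\,{\rm eV^2cm^2}$. Equation~(\ref{opt}) with the data of Table~\ref{tab1} gives $6.0\times10^{-11}\,{\rm eV^2cm^2}$.

The response $W_\perp$ changes with $q$ only on the scale of the electron momenta, $\sqrt{2m_eT}\gg T$. We may thus use its value at $q=T$ throughout Eq.~(\ref{ineq}) if we choose $Q_1=T$. The integral gives our working formula,
\begin{equation}
\frac{d\sigma}{dT}\ge\frac{g^4}{8\pi^3\alpha}\,\frac{E'}{E}\,\frac{T\sigma_\gamma(T)}{M^2}\,\frac{T^2}{T^2+M^2},
\label{work}
\end{equation}
valid to the accuracy of Eq.~(\ref{opt}). We have dropped the weak interference and the $Q^2$ in $4EE'-Q^2$. Their relative sizes are
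\begin{equation}
\left(\frac{\sqrt2G_F}{g^2},\ \frac{1}{4EE'}\right)\times M^2\ln\Big(1+\frac{T^2}{M^2}\Big).
\end{equation}
Both are below $10^{-3}$ for $M\le300$ eV, $E\ge100$ keV and the couplings that we exclude.

\textit{(5) Neutrino masses.} A universal coupling is diagonal in the mass basis. For a state of mass $m_i$, the Dirac equation gives
\begin{equation}
q_\mu j^\mu=2\xi m_i\,\bar u'\gamma_5u ,
\end{equation}
with $\xi=1/2$ for a Dirac neutrino coupled as in Eq.~(\ref{L}) and $\xi=1$ for a Majorana neutrino. The term $q^\mu q^\nu/M^2$ in the propagator now contributes. The two final helicities do not interfere, and we treat them in turn.

If helicity is conserved, the smallest virtuality is $Q_0^2=m_i^2T^2/(EE')$. Near the forward direction, $j^\mu\simeq2\sqrt{EE'}\,q^\mu/T$ and $\bar u'\gamma_5u=-m_iT/\sqrt{EE'}$. The numerator of the amplitude becomes
\begin{equation}
j\cdot J_5-\frac{(q_\mu j^\mu)(q_\nu J_5^\nu)}{M^2}\simeq\frac{2\sqrt{EE'}}{T}(1+\xi x)\,q_\mu J_5^\mu ,
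\end{equation}
where $x=Q_0^2/M^2$. Integrating from $Q_0^2$ multiplies Eq.~(\ref{adler}) by $(1+\xi x)^2/(1+x)$. For $\xi\ge1/2$ this factor is at least one, so neutrino masses do not weaken Eq.~(\ref{work}).

If helicity flips, the longitudinal term dominates for $M^2\ll Q^2$. It acts as pseudoscalar exchange with couplings $2\xi m_ig_\nu/M$ and $g_P$. The typical $Q^2$ is now $2m_eT$, and the usual free-electron treatment applies. Each pseudoscalar bilinear squares to $Q^2$, and these two factors cancel the squared propagator. Thus $|\mathcal M|^2=16\xi^2m_i^2m_e^2g^4/M^4$, and
\begin{equation}
\left(\frac{d\sigma}{dT}\right)_{\rm flip}=\frac{|\mathcal M|^2}{32\pi m_eE^2}\ge\frac{g^4\,m_i^2\,m_e}{8\pi M^4E^2}
\label{flip}
\end{equation}
per electron. This result assumes that the longitudinal couplings are perturbative.

\textit{(6) The medium.} Equation~(\ref{adler}) requires the self-energy $\Pi$ of the longitudinal mode in the liquid to be small compared with $M^2$. The photon self-energy at these energies is of order $\omega_p^2$, with $\omega_p\simeq31$ eV. Rescaling it by $\sigma_a/\sigma_\gamma$ gives the estimate $|\Pi|\lesssim8g_P^2\,{\rm eV}^2$ for $T\le20$ keV. We therefore use Eq.~(\ref{work}) only when
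\begin{equation}
g_P\lesssim0.03\,(M/{\rm eV}),
\label{med}
\end{equation}
for which $|\Pi|/M^2$ is at the percent level or below. Equation~(\ref{flip}) involves large $Q^2$ and needs no such condition.

\section{Results and Discussion}

\subsection{The spectrum in xenon}

We count only events with $2\le T\le20$ keV, produced by neutrinos with $E\ge100$ keV. Table~\ref{tab1} lists the photoelectric coefficient $\kappa$, which is $\sigma_\gamma$ per unit mass. Between edges we interpolate with $\kappa\propto T^{-p}$. An interval $[a,b]$ then contributes $(a^2\kappa_a-b^2\kappa_b)/(p-2)$ to the integral
\begin{equation}
I=\int_{2\,{\rm keV}}^{20\,{\rm keV}}\!T\kappa\,dT=2.93\times10^4\ {\rm keV^2\,cm^2/g}.
\end{equation}

\begin{table}[t]
\begin{center}
\begin{tabular}{c|c|c}
\hline\hline
$T$ [keV] & $\kappa$ [cm$^2$/g] & $\int T\kappa\,dT$ [keV$^2$cm$^2$/g]\\ \hline
2 -- 4.78 & $2080\to235$ & 5870\\
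4.78 -- 5.10 & $685\to595$ & 1010\\
5.10 -- 5.45 & $810\to690$ & 1380\\
5.45 -- 10 & $800\to165$ & 12080\\
10 -- 20 & $165\to25$ & 9000\\ \hline\hline
\end{tabular}
\end{center}
\caption{Photoelectric coefficient of xenon at the ends of each interval (rounded, from Ref.~\cite{XCOM}), and the contributions to $I$. The jumps are the three $L$ edges.}
\label{tab1}
\end{table}

Dividing Eq.~(\ref{work}) by $Z=54$ times Eq.~(\ref{free}) gives, for $M\ll T\ll E$,
\begin{equation}
r(T)=\frac{m_eT^3\sigma_\gamma}{\pi^2\alpha ZM^2}.
\label{ratio}
\end{equation}
In units of $({\rm keV}/M)^2$, $r$ is 1.2 at 2 keV, 1.9 just below the $L$ edges, 9.5 just above them, and 15 at 20 keV. The forward term therefore exceeds the usual signal across the whole window once $M\lesssim1$ keV. Its shape is also different: it follows $T\sigma_\gamma(T)$, with a broad maximum near 5--6 keV.

We use the fluxes $\Phi_{pp}=5.98\times10^{10}$ and $\Phi_{\rm Be}=4.93\times10^9\,{\rm cm^{-2}s^{-1}}$ \cite{B16}. The normalized $pp$ spectrum is $\varphi\propto E^2w\sqrt{w^2-m_e^2}$, with $w=931\,{\rm keV}-E$. Over $E\ge100$ keV, the integrals of $\varphi$, $\varphi/E$ and $\varphi/E^2$ are $0.96$, $3.9\times10^{-3}\,{\rm keV^{-1}}$ and $1.8\times10^{-5}\,{\rm keV^{-2}}$. For $T\le20$ keV, the total flux weighted by $E'/E$ is then at least $\bar\Phi=5.7\times10^{10}\,{\rm cm^{-2}s^{-1}}$. The forward term does not depend on flavor, so no oscillation probability enters. For $M\ll2$ keV it gives
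\begin{equation}
R_{\rm fwd}=\frac{\bar\Phi\,I\,g^4}{8\pi^3\alpha M^2}=2.9\times10^{34}\,g^4\Big(\frac{\rm eV}{M}\Big)^2\ ({\rm t\,y})^{-1}.
\label{Rf}
\end{equation}

The helicity-flip rate depends on the mass content of the flux. The $pp$ neutrinos contain $\nu_2$ and $\nu_3$ with probabilities of at least 0.29 and 0.021. The measured splittings \cite{NuFit} then give a mean $m_i^2$ above $7\times10^{-5}\,{\rm eV^2}$ in either ordering. We keep only the 44 electrons outside the $K$ and $L$ shells, which amounts to $2.02\times10^{29}$ per tonne. The whole window is kinematically open for $E\ge100$ keV, and Eq.~(\ref{flip}) gives
\begin{equation}
R_{\rm flip}=6.8\times10^{31}\,g^4\Big(\frac{\rm eV}{M}\Big)^4\ ({\rm t\,y})^{-1}.
\label{Rp}
\end{equation}

\subsection{Parameter constraints from XENONnT data}

XENONnT measured an efficiency-corrected mean rate of $(15.8\pm1.3)$ events/(t\,y\,keV) between 1 and 30 keV \cite{XnT}. We allow the signal to account for all of it. The one-sided 90\% C.L. limit is then
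\begin{equation}
R\le(15.8+1.28\times1.3)\times29\simeq507\ ({\rm t\,y})^{-1}.
\label{data}
\end{equation}
Our window lies inside the measured range, with a margin of about twice the energy resolution at its lower end.

We lower both predicted rates by 25\% before comparing. This allowance is meant to cover the atomic approximations, the fiducial mass, and the variation of the efficiency, which is near 80\% at most energies \cite{Xpp}. It also covers the last factor of Eq.~(\ref{work}), which exceeds 0.97 for $M\le300$ eV. It weakens the limits on $g$ by 7\%.

Equations~(\ref{Rf}) and (\ref{data}) give
\begin{equation}
\boxed{\,g\le1.2\times10^{-8}\,(M/{\rm eV})^{1/2}\,}
\label{b1}
\end{equation}
for $M\le300$ eV. Equivalently, $|g_\nu|\,g_P\le1.6\times10^{-10}$ at every such mass. Equations~(\ref{Rp}) and (\ref{data}) give
\begin{equation}
\boxed{\,g\le5.6\times10^{-8}\,(M/{\rm eV})\,}
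\label{b2}
\end{equation}
which is the stronger limit below $M\simeq0.05$ eV.

Equation~(\ref{b1}) is subject to condition (\ref{med}). For equal couplings at the limit, the condition holds when $M\gtrsim0.6$ eV, and Eq.~(\ref{b2}) should be used at smaller masses. For unequal couplings that respect the electron magnetic moment bound quoted below, it holds throughout the range in which Eq.~(\ref{b1}) is the stronger limit. Equation~(\ref{b2}) does not apply to a Dirac neutrino with a purely vector coupling, for which $\xi=0$.

\begin{table}[t]
\begin{center}
\begin{tabular}{c|c|c|c}
\hline\hline
$M$ [eV] & This work & Best plateau \cite{Demirci} & Gain in $g$\\ \hline
$10^{-3}$ & $5.6\times10^{-11}$ & $1.0\times10^{-7}$ & 1800\\
$10^{-2}$ & $5.6\times10^{-10}$ & $1.0\times10^{-7}$ & 180\\
$10^{-1}$ & $3.9\times10^{-9}$ & $1.0\times10^{-7}$ & 26\\
$1$ & $1.2\times10^{-8}$ & $1.0\times10^{-7}$ & 8\\
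$10$ & $3.9\times10^{-8}$ & $1.0\times10^{-7}$ & 2.6\\
$100$ & $1.2\times10^{-7}$ & $1.0\times10^{-7}$ & none\\ \hline\hline
\end{tabular}
\end{center}
\caption{90\% C.L. limits on $g=|g_\nu g_e|^{1/2}$ from solar neutrino scattering. The plateau is the vector-mediator result, in our normalization. For equal couplings the entry at 0.1 eV becomes $5.6\times10^{-9}$. The XENON1T limit of Ref.~\cite{Khan20} was $3.5\times10^{-7}$.}
\label{tab2}
\end{table}

Table~\ref{tab2} compares these limits with the plateau, which they cross at $M\simeq70$ eV. At $M=1$ eV, a coupling on the plateau would produce several thousand times the total rate that XENONnT observed.

A spectral fit with backgrounds included should do better. Equation~(\ref{ratio}) suggests that it would reach about $10^{-7}(M/{\rm keV})^{1/2}$, four times below Eq.~(\ref{b1}). We have not performed such a fit and do not claim this number as a limit.

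Our results constrain the product of the two couplings, and other probes constrain them separately. The longitudinal mode shifts the electron anomalous moment by $-g_P^2/16\pi^2$ \cite{Kahn}. Agreement with theory at the level of $10^{-12}$ \cite{Fan} requires $g_P\lesssim10^{-5}$. For equal couplings this is much stronger than both our limits and the published plateau. Equation~(\ref{b1}) goes beyond it only when $|g_\nu|\gtrsim10^{-5}$. Red giants give $g_P\lesssim2\times10^{-13}$ \cite{Capozzi}, which is stronger still if the mediator behaves in stars as it does in the laboratory. Weak decays also restrict $g_\nu$, in a way that depends on how Eq.~(\ref{L}) is completed \cite{Laha}.

\section{Conclusions}

The xenon bound on an axial-vector mediator does not saturate at small mass. Forward scattering on bound electrons obeys the Adler relation (\ref{adler}), which fixes the ionization cross section in terms of axioelectric absorption and makes it grow as $1/M^2$. At still smaller masses, helicity-flip scattering grows as $1/M^4$. The massless axial-vector benchmark used in earlier fits is therefore not the limit of the massive theory.

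Using one published rate and no background model, we obtain the limits (\ref{b1}) and (\ref{b2}). To our knowledge they are the strongest neutrino-scattering limits on this interaction for $M<70$ eV. They do not improve the limits at 10--100 keV, or those on other mediators and on neutrino electromagnetic properties. For equal couplings they do not overtake the bounds on the electron coupling alone.

Searches for axial-vector mediators below a few keV should include the forward term in their signal model. Its spectrum carries the absorption edges of xenon, which would help to separate it from the nearly flat backgrounds of XENONnT, LZ and PandaX-4T.

\end{document}
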